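\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Liouville theorem for indefinite fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wu and Wang proved that, for $0<s<1$ and $1<p<\infty$, the equation
$$\frac{\partial u}{\partial t}+(-\Delta)^s u=x_1u^p$$
has no positive bounded solution in $\R^n\times\R$. We give a short, self-contained proof. One inequality, obtained at a maximum point, both starts the moving plane and advances it by steps of a fixed length. Nonexistence then follows by evaluating the equation at a minimum point. The proof needs no regularity theory, limiting solution, eigenfunction or integration by parts, and it applies equally to nonnegative ancient solutions.
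\end{abstract}

\end{frontmatter}

\section{Introduction}

The fractional Laplacian is the basic model of diffusion by long jumps. When such diffusion is coupled with a superlinear reaction whose coefficient changes sign, rescaling near a nondegenerate zero of the coefficient leads to the equation
\begin{equation}\label{main}
\frac{\partial u}{\partial t}(x,t)+(-\Delta)^s u(x,t)=x_1u^p(x,t),\qquad (x,t)\in\R^n\times(-\infty,T).
\end{equation}
Here $n\ge1$, $0<s<1$, $1<p<\infty$ and $T\le+\infty$. Solutions are called \emph{entire} if $T=+\infty$, and \emph{ancient} in general.

The operator acts in the space variable by
\begin{equation}\label{def}
\begin{aligned}
(-\Delta)^s f(x)&=C_{n,s}\,P.V.\int_{\R^n}\frac{f(x)-f(y)}{|x-y|^{n+2s}}\,dy\\
&=\frac{C_{n,s}}2\int_{\R^n}\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{n+2s}}\,dy .
\end{aligned}
\end{equation}
This makes sense if $f$ is $C^{1,1}$ near $x$ and $f\in\mathcal L_{2s}$, that is, $f(y)/(1+|y|^{n+2s})$ is integrable. As usual, a \emph{classical solution} is a continuous function $u$, with $u(\cdot,t)\in C^{1,1}_{loc}\cap\mathcal L_{2s}$ for each $t$ and $u(x,\cdot)\in C^1$ for each $x$, for which \eqref{main} holds at every point.

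Liouville theorems for indefinite equations are the source of a priori bounds in bounded domains. For $-\Delta u=x_1u^p$, see Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} and Du and Li \cite{DL}. The fractional elliptic equation was treated by Chen and Zhu \cite{CZ} for $s\ge\frac12$, and for all $s$ by Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} and by Chen, Li and Zhu \cite{CLZ}. The local parabolic case is due to Pol\'a\v cik and Quittner \cite{PQ}.

For \eqref{main}, Chen, Wu and Wang \cite{CWW} showed that positive bounded entire solutions are monotone in $x_1$, and deduced that there are none. They start the moving plane by means of a weight and a subsolution in time. To keep it moving, they use H\"older and Schauder estimates and pass to a limit of translated solutions. They finish by testing the equation against a mollified first eigenfunction.

Chen and Guo \cite{CG} simplified this scheme in their study of $(\partial_t-\Delta)^s$. They replace the weight by perturbations with cutoff functions, and the limiting equation by estimates along a sequence of equations. They conclude by comparison with an unbounded subsolution built from the first eigenfunction. Wang and Wu \cite{WW} recently used a similar approach for uniformly continuous solutions of mixed local and nonlocal equations.

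The purpose of this paper is to derive the two theorems of \cite{CWW} directly from \eqref{def}. The argument gives them in the following slightly stronger form.

\begin{theorem}\label{thm1}
Let $0<s<1$, $1<p<\infty$ and $T\le+\infty$. Every nonnegative bounded classical solution of \eqref{main} is nondecreasing in $x_1$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $0<s<1$, $1<p<\infty$ and $T\le+\infty$. The only nonnegative bounded classical solution of \eqref{main} is $u\equiv0$. In particular, there is no positive bounded entire solution.
\end{theorem}

\begin{remark}
We assume no decay, no uniform continuity and no bound on derivatives. The references in this paper serve only for attribution, and none of their results is used in the proofs.
\end{remark}

To describe the argument, we fix the usual notation. For $\lambda\in\R$, write
$$
\Sigma_\lambda=\{x\in\R^n\mid x_1<\lambda\},\qquad x^\lambda=(2\lambda-x_1,x_2,\dots,x_n),
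$$
$$
u_\lambda(x,t)=u(x^\lambda,t),\qquad W_\lambda=u-u_\lambda .
$$
Monotonicity means that $W_\lambda\le0$ in $\Sigma_\lambda$ for every $\lambda$. We introduce a slope $K\ge0$ and prove one inequality for the supremum of
$$W_\lambda(x,t)-K(\lambda-x_1).$$
For $K=0$, the inequality shows that the supremum is zero when $\lambda\le0$. It also gives a gap: for $\lambda$ in a bounded range, the supremum is either zero or at least some $\delta>0$. For large $K$, the same inequality shows that a short move of the plane cannot raise the supremum from $0$ to $\delta$. So there is no limiting position to analyze.

Once $u$ is monotone, we touch it from below by translates of one fixed function. At the contact points the left side of \eqref{main} is bounded above, while the right side tends to $+\infty$.

Several ingredients are borrowed. The plan of proving monotonicity first is that of \cite{PQ,CLZ,CWW}. The reflection estimate \eqref{reflect} is the basic computation in the direct method of moving planes of Chen, Li and Li \cite{CLL}. It was combined with additive perturbations in \cite{CW,CG}. The gap is a quantitative form of an observation in Step~2 of \cite{CWW}: at almost extremal points, both $u$ and the distance to the plane are bounded below, so the strict increase of the coefficient $x_1$ contributes a definite amount. Estimating a modulus of continuity by a two-point maximum principle is a well-known device, see \cite{IL} and, for nonlocal equations, \cite{KNV,AC}. Our contribution is to obtain the starting position, the gap and the required continuity from a single computation, and to replace the eigenfunction argument by a contact point.

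Theorem \ref{thm1} is proved in Section 2 and Theorem \ref{thm2} in Section 3. The Appendix checks an elementary bound for the auxiliary function used in both.

\section{Monotonicity}

Let $u$ be a classical solution of \eqref{main} with $0\le u\le M$, where $M>0$. The equation is invariant under translations in time. We may therefore assume that $T>0$ and work in
$$Q=\R^n\times(-\infty,0].$$
Put $L=\partial_t+(-\Delta)^s$, $e_1=(1,0,\dots,0)$ and
$$
\Phi(x,t)=(1+|x|^2)^{s/2}-1-t .
$$
Then $\Phi\ge0$ in $Q$ and $\Phi(0,0)=0$. The sets $\{\Phi\le\gamma\}\cap Q$ are compact, and they shrink to $(0,0)$ as $\gamma\searrow0$. Moreover (see the Appendix), there is $A=A(n,s)$ such that
\begin{equation}\label{Phi}
|L\Phi|\le A .
\end{equation}

For $\lambda\in\R$ and $K\ge0$, define
$$
m(\lambda,K)=\sup\big\{W_\lambda(x,t)-K(\lambda-x_1)\ \big|\ x_1\le\lambda,\ t\le0\big\}.
$$
Since $W_\lambda\le M$, and $W_\lambda=0$ when $x_1=\lambda$, we have $0\le m(\lambda,K)\le M$. Our goal is to show that $m(\lambda,0)=0$ for all $\lambda$.

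\begin{lemma}\label{key}
Suppose that $m=m(\lambda,K)>0$. Then there are points $(x^k,t_k)\in\Sigma_\lambda\times(-\infty,0]$ such that the limits
$$
a=\lim_{k\to\infty}u(x^k,t_k),\qquad b=\lim_{k\to\infty}u_\lambda(x^k,t_k),\qquad d=\lim_{k\to\infty}(\lambda-x_1^k)
$$
exist and satisfy $0<d<\lambda$, $\ a-b=m+Kd$, and
\begin{equation}\label{keyineq}
\frac{c_0\,m}{d^{2s}}+d\,a^p\le\lambda\,(a^p-b^p),
\end{equation}
where $c_0=2C_{n,s}\int_{\{y_1>1\}}|y|^{-n-2s}\,dy$.
\end{lemma}

\begin{proof}
Let $\omega(r)=\max\{-M,\min\{Kr,M\}\}$. This function is bounded, odd and $K$-Lipschitz. Replacing $K(\lambda-x_1)$ by $\omega(\lambda-x_1)$ does not change the positive supremum $m$, because both are at least $M\ge W_\lambda$ at the points of $\Sigma_\lambda$ where they differ. For $0<\ve<1$, the function
$$
z(y,\tau)=W_\lambda(y,\tau)-\omega(\lambda-y_1)-\ve\Phi(y,\tau)
$$
attains its maximum $m_\ve$ over $\overline{\Sigma_\lambda}\times(-\infty,0]$ at some point $(x,t)$ depending on $\ve$, and $m_\ve\nearrow m$ as $\ve\searrow0$. Take $\ve$ so small that $m_\ve\ge m/2$, and set
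$$
a_\ve=u(x,t),\qquad b_\ve=u_\lambda(x,t),\qquad d_\ve=\lambda-x_1 .
$$
Since $z(x,t)>0$, we have $d_\ve>0$ and $\omega(d_\ve)<M$. Thus $\omega(r)=Kr$ near $d_\ve$, and
\begin{equation}\label{squeeze}
m_\ve\le a_\ve-b_\ve-Kd_\ve\le m .
\end{equation}

We estimate $LW_\lambda(x,t)$ from below. For $y\in\Sigma_\lambda$ we have $z(y,t)\le m_\ve$ and $|x-y|\le|x-y^\lambda|$. We also have $z(y,t)+z(y^\lambda,t)\le0$, since the first two terms of $z$ change sign under the reflection and $\Phi\ge0$. Pairing $y$ with $y^\lambda$ in \eqref{def} therefore gives
\begin{equation}\label{reflect}
\begin{aligned}
(-\Delta)^sz(x,t)
&=C_{n,s}\,P.V.\int_{\Sigma_\lambda}\left(\frac{m_\ve-z(y,t)}{|x-y|^{n+2s}}+\frac{m_\ve-z(y^\lambda,t)}{|x-y^\lambda|^{n+2s}}\right)dy\\
&\ge C_{n,s}\int_{\Sigma_\lambda}\frac{2m_\ve}{|x-y^\lambda|^{n+2s}}\,dy=\frac{c_0\,m_\ve}{d_\ve^{2s}} .
\end{aligned}
\end{equation}
Next, for every $r\in\R$,
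$$
\omega(d_\ve+r)+\omega(d_\ve-r)=\omega(r+d_\ve)-\omega(r-d_\ve)\le2Kd_\ve=2\omega(d_\ve).
$$
By the second line of \eqref{def}, the fractional Laplacian of $y\mapsto\omega(\lambda-y_1)$ is thus nonnegative at $x$. Finally, $\partial_tz(x,t)\ge0$, because $z(x,\tau)\le z(x,t)$ for $\tau<t$. Together with \eqref{Phi}, these facts yield
$$
LW_\lambda(x,t)\ge\frac{c_0\,m_\ve}{d_\ve^{2s}}-A\ve .
$$
By the equation, the left side equals $(\lambda-d_\ve)a_\ve^p-(\lambda+d_\ve)b_\ve^p$. Hence
\begin{equation}\label{approx}
\frac{c_0\,m_\ve}{d_\ve^{2s}}+d_\ve\,a_\ve^p\le\lambda\,(a_\ve^p-b_\ve^p)+A\ve .
\end{equation}

The right side of \eqref{approx} is at most $|\lambda|M^p+A$, and $a_\ve\ge m_\ve\ge m/2$. So $d_\ve$ stays in a compact subset of $(0,\infty)$. Choose $\ve_k\to0$ along which the three numbers $a_\ve,b_\ve,d_\ve$ converge. In the limit, \eqref{squeeze} becomes $a-b=m+Kd$ and \eqref{approx} becomes \eqref{keyineq}. Since $0<a^p-b^p\le a^p$, inequality \eqref{keyineq} forces $d<\lambda$.
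\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Fix any $\Lambda>0$. We show that $m(\lambda,0)=0$ for all $\lambda\le\Lambda$.

\medskip
\emph{Step 1.} We apply Lemma \ref{key} with $K=0$. Its conclusion $0<d<\lambda$ is impossible for $\lambda\le0$, so
\begin{equation}\label{start}
m(\lambda,0)=0\qquad\text{for all }\lambda\le0 .
\end{equation}

Now let $0<\lambda\le\Lambda$ and suppose that $m=m(\lambda,0)>0$. Then $a^p-b^p\le pa^{p-1}(a-b)=pa^{p-1}m$. Keeping one term at a time on the left of \eqref{keyineq}, we find
$$
c_0\le p\Lambda\,a^{p-1}d^{2s}\qquad\text{and}\qquad ad\le p\Lambda\,m .
$$
Since $p>1$, $a\le M$ and $d<\Lambda$, the first inequality bounds both $a$ and $d$ away from zero. The second then bounds $m$ away from zero. Thus there is $\delta>0$, depending only on $n,s,p,M,\Lambda$, such that
\begin{equation}\label{gap}
\lambda\le\Lambda,\ \ m(\lambda,0)>0\quad\Longrightarrow\quad d\ge\delta\ \text{ and }\ m(\lambda,0)\ge\delta .
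\end{equation}

\medskip
\emph{Step 2.} We apply Lemma \ref{key} with large $K$ to find a length $h$ by which the plane can always be moved. Let $\mu\le2\Lambda$ and $K>0$. If $m(\mu,K)>0$, the lemma gives $Kd\le a-b\le M$, and then \eqref{keyineq} gives
$$
m(\mu,K)\le\frac{2\Lambda M^p}{c_0}\Big(\frac MK\Big)^{2s}.
$$
This bound is trivial if $m(\mu,K)=0$. Fix $K\ge1$ so large that the right side is at most $\delta/4$, and put $h=\delta/(4K)<\delta$. Taking $\mu=y_1+h$, we obtain
\begin{equation}\label{modulus}
u(y,t)-u(y+2he_1,t)=W_\mu(y,t)\le m(\mu,K)+Kh\le\frac\delta2
\end{equation}
whenever $y_1+h\le2\Lambda$ and $t\le0$.

We claim that
\begin{equation}\label{move}
\lambda\le\Lambda,\ \ m(\lambda-h,0)=0\quad\Longrightarrow\quad m(\lambda,0)=0 .
\end{equation}
Suppose instead that $m(\lambda,0)>0$, and take the points $(x^k,t_k)$ given by Lemma \ref{key} for $m(\lambda,0)$. By \eqref{gap} we have $h<d<\lambda$, so $0<x_1^k<\lambda-h$ for large $k$. The reflected point $y^k=(x^k)^{\lambda-h}$ then satisfies
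$$
y_1^k+h=2\lambda-h-x_1^k<2\Lambda,\qquad y^k+2he_1=(x^k)^\lambda .
$$
Using $m(\lambda-h,0)=0$ and \eqref{modulus}, we get
$$
W_\lambda(x^k,t_k)=W_{\lambda-h}(x^k,t_k)+u(y^k,t_k)-u(y^k+2he_1,t_k)\le\frac\delta2 .
$$
The left side tends to $a-b=m(\lambda,0)\ge\delta$. This contradiction proves \eqref{move}.

Every $\lambda\le\Lambda$ is reached from a nonpositive number by finitely many steps of length $h$. Hence \eqref{start} and \eqref{move} give $m(\lambda,0)=0$. As $\Lambda$ was arbitrary, $u(x,t)\le u(x^\lambda,t)$ for all $(x,t)\in Q$ and all $\lambda>x_1$. That is, $u$ is nondecreasing in $x_1$.
\end{proof}

\section{Nonexistence}

We keep the notation of Section 2. By monotonicity, a positive lower bound for $u$ near one point persists under translation to the right, where the coefficient $x_1$ is large. We show that this is incompatible with $u\le M$.

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
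Suppose that $u\not\equiv0$. After a translation in time, $T>0$ and $u(x^0,0)>0$ for some $x^0$. By continuity, there are $\kappa,\gamma>0$ such that $u(x^0+x,t)\ge\kappa$ on the compact set $D=\{(x,t)\in Q\mid\Phi(x,t)\le\gamma\}$. By Theorem \ref{thm1},
\begin{equation}\label{lower}
u(x^0+Re_1+x,t)\ge\kappa\qquad\text{for all }(x,t)\in D,\ R>0 .
\end{equation}
Consider
$$
v_R(x,t)=u(x^0+Re_1+x,t)+\frac M\gamma\,\Phi(x,t).
$$
We have $v_R(0,0)\le M$, while $v_R>M$ in $Q\setminus D$. So $v_R$ attains its minimum over $Q$ at a point $(\bar x,\bar t)\in D$. At this point $\partial_tv_R\le0$ and $(-\Delta)^sv_R\le0$. By \eqref{main} and \eqref{Phi},
$$
(x_1^0+R+\bar x_1)\,u^p(x^0+Re_1+\bar x,\bar t)\le\frac{MA}\gamma .
$$
Since $D$ is bounded and independent of $R$, \eqref{lower} shows that the left side tends to $+\infty$ as $R\to+\infty$. This is a contradiction.
\end{proof}

\section{Appendix}

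\begin{lemma}
The function $\Phi$ satisfies \eqref{Phi}.
\end{lemma}

\begin{proof}
Let $\phi(x)=(1+|x|^2)^{s/2}$, so that $L\Phi=(-\Delta)^s\phi-1$. The function $\phi$ belongs to $\mathcal L_{2s}$ and has bounded second derivatives. Also $|\phi(x+y)-\phi(x)|\le|y|^s$, because $(1+|x|^2)^{1/2}$ is $1$-Lipschitz and $|\alpha^s-\beta^s|\le|\alpha-\beta|^s$ for $\alpha,\beta\ge0$. Hence
$$
|2\phi(x)-\phi(x+y)-\phi(x-y)|\le C\min\{|y|^2,|y|^s\}
$$
with $C=C(n,s)$. Since $s<2s<2$, the right side is integrable against $|y|^{-n-2s}\,dy$. The second line of \eqref{def} now bounds $(-\Delta)^s\phi$ uniformly in $x$.
\end{proof}

\end{document}
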